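\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of the Classification of $\lambda_1$-Minimal Conformally Flat 3-tori and 4-tori in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L\"u, Wang and Xie classified the minimal immersions of conformally flat $3$-tori and $4$-tori into spheres by the first eigenfunctions. There are five in dimension $3$, and sixteen together with a $2$-parameter family in dimension $4$. We give a short proof of this theorem. A trace estimate shows that every such immersion of a flat $n$-torus is homogeneous when $n\le 9$. Apart from two explicit lattices, the tori are then indexed by connected graphs on $n+1$ vertices, and one inequality for weighted vertex degrees shows for all of them at once that the eigenvalue involved is the first. The proof needs neither reduction theory nor the list of perfect forms, and no Gram matrix has to be found.
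\end{abstract}

\noindent{\bf Keywords:} Minimal immersions; First eigenvalue; Flat tori; Eutactic lattices; Graphs

\noindent{\bf MSC(2020):} 53C42, 58J50, 11H55

\section{Introduction}

Minimal submanifolds of spheres are closely tied to the spectrum of the Laplacian. By Takahashi's theorem \cite{Taka}, an isometric immersion $x:(M^n,g)\to\Sp^m$ into the unit sphere is minimal exactly when its components are eigenfunctions with eigenvalue $n$. If moreover $\lambda_1(g)=n$, then $x$ is called \emph{$\lambda_1$-minimal}. Such immersions arise from the critical metrics of the functional $\lambda_1(g)V(g)^{2/n}$, where $V$ denotes the volume \cite{EI00}.

The only $\lambda_1$-minimal $2$-tori are the Clifford torus in $\Sp^3$ and the equilateral torus in $\Sp^5$ \cite{MR,EI00}. L\"u, Wang and Xie \cite{LWX} found the corresponding list for conformally flat tori of dimension $3$ and $4$. They later observed \cite{LWX2} that the problem is related to semi-eutactic lattices. In rank at most $4$, these lattices had been determined by \v{S}togrin \cite{Stogrin} and by Berg\'e and Martinet \cite{BM}, through the list of minimal classes; see also \cite[Chapter 9]{Martinet} and \cite{Batut}. The purpose of this paper is to prove the theorem of \cite{LWX} by a short argument that relies on none of these classifications.

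We state the result in terms of graphs. Let $G$ be a connected simple graph whose vertices are affinely independent points $p_0,\dots,p_n\in\R^n$, and put
\[
X(G)=\{\pm(p_i-p_j): ij\text{ is an edge of }G\}.
\]
Up to a linear isomorphism, this set depends only on $G$. We write $K_m$ and $C_m$ for the complete graph and the cycle on $m$ vertices. Two graphs glued at a vertex, along an edge or along a triangle are denoted by $G\cdot G'$, $G\cup_2G'$ and $G\cup_3G'$. The \emph{fan} is a pentagon with two diagonals from one vertex, $K_4^s$ is $K_4$ with one edge subdivided, and $W_4$ is the wheel with four spokes. Finally, $X_\otimes=X(K_3)\otimes X(K_3)\subset\R^2\otimes\R^2$ consists of nine pairs of opposite vectors.

Each row of the tables below names a set $X=\{\pm\xi_1,\dots,\pm\xi_N\}$. We shall show that, after a linear change of coordinates, the $\xi_r$ are unit vectors with $\sum w_r\xi_r\xi_r^t=I_n$ for positive weights $w_r$. The immersion belonging to the row is
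\begin{equation}\label{eq-x}
x(u)=\Big(\sqrt{w_1/n}\,e^{i\ip{\xi_1}{u}},\ \dots,\ \sqrt{w_N/n}\,e^{i\ip{\xi_N}{u}}\Big),\qquad u\in\R^n/2\pi L^*,
\end{equation}
where $L$ is the lattice generated by $X$ and $L^*$ is its dual.

In the tables, $k$ is the largest size of a circuit of $X$, that is, of a minimal linear dependence among $\xi_1,\dots,\xi_N$, and $t$ is the number of circuits of size $3$. For a graph, circuits are cycles. Multiplicities of weights are given in brackets. The last column is the number of the corresponding example in the arXiv version of \cite{LWX}.

\begin{table}[H]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$X$&$N$&$k$&$t$&Weights&$\tau$&\cite{LWX}\\\hline
$K_2\cdot K_2\cdot K_2$&3&--&0&$1$&$1$&4.2\\
$K_3\cdot K_2$&4&3&1&$\frac23\,[3],\ 1$&$4/3$&4.2\\
$C_4$&4&4&0&$\frac34$&$27/16$&4.3\\
$K_3\cup_2K_3$&5&4&2&$\frac23\,[4],\ \frac13$&$16/9$&4.4\\
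$K_4$&6&4&4&$\frac12$&$2$&4.5\\\hline
\end{tabular}
\caption{Dimension $3$}\label{tab3}
\end{table}

\begin{table}[H]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$X$&$N$&$k$&$t$&Weights&$\tau$&\cite{LWX}\\\hline
$K_2\cdot K_2\cdot K_2\cdot K_2$&4&--&0&$1$&$1$&4.6\\
$K_3\cdot K_2\cdot K_2$&5&3&1&$\frac23\,[3],\ 1\,[2]$&$4/3$&4.6\\
$K_3\cdot K_3$&6&3&2&$\frac23$&$16/9$&4.6\\\hline
$C_4\cdot K_2$&5&4&0&$\frac34\,[4],\ 1$&$27/16$&4.6\\
$(K_3\cup_2K_3)\cdot K_2$&6&4&2&$\frac23\,[4],\ \frac13,\ 1$&$16/9$&4.6\\
$K_4\cdot K_2$&7&4&4&$\frac12\,[6],\ 1$&$2$&4.6\\
$K_{2,3}$&6&4&0&$\frac23$&$64/27$&4.9\\\hline
$C_5$&5&5&0&$\frac45$&$256/125$&4.7\\
$C_4\cup_2K_3$&6&5&1&$\frac34\,[3],\ \frac23\,[2],\ \frac5{12}$&$9/4$&4.8\\
fan&7&5&3&$\frac23\,[5],\ \frac13\,[2]$&$64/27$&4.10\\
$K_4^s$&7&5&2&$\frac{5-\sqrt{13}}2\,[2],\ \frac{\sqrt{13}-2}3\,[4],\ \frac{5-\sqrt{13}}3$&$(26\sqrt{13}-70)/9$&4.11\\
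$K_4\cup_2K_3$&8&5&5&$\frac12\,[5],\ \frac23\,[2],\ \frac16$&$8/3$&4.12\\
$W_4$&8&5&4&$\frac1{\sqrt3}\,[4],\ 1-\frac1{\sqrt3}\,[4]$&$(12+8\sqrt3)/9$&4.13\\
$K_4\cup_3K_4$&9&5&7&$\frac12\,[6],\ \frac13\,[3]$&$3$&4.14\\
$K_5$&10&5&10&$\frac25$&$16/5$&4.16\\
$X_\otimes$&9&5&6&$\frac49$&$256/81$&4.15\\\hline
\end{tabular}
\caption{Dimension $4$, without the family of Example~\ref{ex-family}}\label{tab4}
\end{table}

\begin{example}\label{ex-family}
Let $L_0=\Z^4\cup(\Z^4+h)$, where $h=\frac12(1,1,1,1)$. Its $24$ unit vectors fall into three sets, each an orthonormal basis together with its negative. The set $E_1$ consists of the $\pm e_i$. The sets $E_2$ and $E_3$ consist of the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even and an odd number of minus signs, respectively. Give the vectors of $E_j$ the weight $b_j$, where
\[
0\le b_1\le b_2\le b_3,\qquad b_1+b_2+b_3=1.
\]
Then \eqref{eq-x}, with $L=L_0$, is a $2$-parameter family of immersions into $\Sp^{23}$, and $\tau=4$. The members with $b_1=0<b_2$ are linearly full in $\Sp^{15}$. The member with $b_3=1$ is a double cover of the Clifford torus in $\Sp^7$.
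\end{example}

Throughout, a conformally flat torus is a torus whose metric is conformal to a flat one. Two immersions are \emph{congruent} if they differ by an isometry of the domains and an isometry of a sphere containing both images.

\begin{mainthm}[L\"u--Wang--Xie]\label{thm-main}
Up to congruence, the $\lambda_1$-minimal immersions of conformally flat $3$-tori into spheres are the five of Table~\ref{tab3}. Those of conformally flat $4$-tori are the sixteen of Table~\ref{tab4} and the members of the family in Example~\ref{ex-family}. All of them are flat and homogeneous, and no two are congruent. The immersion of a row is linearly full in $\Sp^{2N-1}$, and in every case $\lambda_1V^{2/n}=4\pi^2\tau^{1/n}$.
\end{mainthm}

The proof keeps the general plan of \cite{LWX} and shortens its three laborious steps.
\begin{enumerate}
\item \emph{Homogeneity.} In \cite{LWX} this comes from a study of unimodular sets and a separate check for $L_0$. Proposition~\ref{prop-homo} derives it from one estimate, for every lattice of rank at most $9$.
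\item \emph{Existence.} In \cite{LWX} each Gram matrix is computed and then tested with a criterion from Minkowski's reduction theory. Proposition~\ref{prop-degree} treats all graphs at once, without knowing the weights. It also shows why one graph, $K_{1,1,3}$, is missing from the list.
\item \emph{Enumeration.} The main case analysis of \cite{LWX} is replaced, in Proposition~\ref{prop-list}, by the observation that a certain graph on five vertices has no triangle and no vertex of degree $3$ or more.
\end{enumerate}

Several ingredients are not new, although we prove them here. The Fourier equations of Section~\ref{sec-homo} and the use of the determinant appear in \cite{LWX}. The existence part of Lemma~\ref{lem-var} is the argument of John \cite{John} and Kiefer--Wolfowitz \cite{KW}; for graphs, compare Jakobson--Rivin \cite{JR}. Its uniqueness part is known from \cite{BM,LWX}. Lemma~\ref{lem-index} goes back to Korkine and Zolotareff \cite{KZ} and is Theorem~5.8 of \cite{LWX}. The list in Proposition~\ref{prop-list} is known from the theory of regular matroids (see \cite{DG}). Sorting it by long circuits follows \cite{LWX}, and our case $k=4$ is close to their Lemma~6.6. The trace bound in Proposition~\ref{prop-homo} is of the type used by Welch \cite{Welch}. We have not met Proposition~\ref{prop-homo} in this generality, or the argument of Proposition~\ref{prop-degree}, elsewhere.

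Section~\ref{sec-homo} reduces the problem to lattices with weights, and Section~\ref{sec-var} contains the variational lemma. The examples are constructed in Section~\ref{sec-ex}. Section~\ref{sec-short} lists the possible sets of shortest vectors, and Section~\ref{sec-class} proves Theorem~\ref{thm-main}. In Section~\ref{sec-Berger} we deduce the sharp bounds for $\lambda_1V^{2/n}$ on flat tori.

\section{Homogeneity of $\lambda_1$-minimal flat tori}\label{sec-homo}

\subsection{Reduction to lattices}

Besides Takahashi's theorem, the proof of Theorem~\ref{thm-main} quotes one geometric result, which is also the starting point of \cite{LWX}.

\begin{theorem}[Montiel--Ros \cite{MR}, El Soufi--Ilias \cite{EI86}]\label{thm-EI}
On a closed manifold, a conformal class other than that of a round sphere contains at most one metric induced by a $\lambda_1$-minimal immersion into a unit sphere.
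\end{theorem}

Translations preserve the conformal class of a flat torus. A $\lambda_1$-minimal metric in this class is therefore invariant under translations, and so it is flat.

A flat torus with $\lambda_1=n$ can be written as
\[
T_L=\big(\R^n/2\pi L^*,\ \tfrac1n|du|^2\big),
\]
where $L$ is a lattice of \emph{minimum $1$}, meaning that its shortest nonzero vectors have length $1$. Let $S(L)$ be the set of these vectors. The first eigenspace is spanned by the functions $e^{i\ip\xi u}$ with $\xi\in S(L)$, and
\[
\lambda_1V^{2/n}=4\pi^2\tau^{1/n},\qquad\text{where }\tau=\operatorname{vol}(\R^n/L)^{-2}.
\]

\begin{definition}
A \emph{configuration} is a finite set $X=\{\pm\xi_1,\dots,\pm\xi_N\}$ of nonzero vectors spanning $\R^n$. Two configurations are \emph{equivalent} if a linear isomorphism maps one onto the other. We say that $X$ is \emph{balanced} by weights $w_r=w(\pm\xi_r)\ge0$ if all the $\xi_r$ are unit vectors and
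\begin{equation}\label{eq-bal}
\sum_{r=1}^N w_r\,\xi_r\xi_r^t=I_n .
\end{equation}
The \emph{support} of $w$ is the set of vectors of positive weight.
\end{definition}

By \eqref{eq-bal}, the support spans $\R^n$ and $\sum w_r=n$. In lattice terminology, $S(L)$ can be balanced exactly when $L$ is semi-eutactic.

The map \eqref{eq-x} induces the metric $\frac1n\sum w_r\ip{\xi_r}{du}^2$. So when $X=S(L)$, it is a $\lambda_1$-minimal immersion of $T_L$ if and only if \eqref{eq-bal} holds. We then denote it by $x_{L,w}$. It is homogeneous, and it is linearly full once the coordinates of weight zero are dropped.

\subsection{Homogeneity}

\begin{proposition}\label{prop-homo}
Let $2\le n\le 9$. Every $\lambda_1$-minimal immersion of $T_L$ is congruent to some $x_{L,w}$. Moreover, $x_{L,w}$ and $x_{L',w'}$ are congruent if and only if an orthogonal map carries $(L,w)$ to $(L',w')$.
\end{proposition}

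\begin{proof}
Write $x=\sum_{\xi\in S(L)}a_\xi e^{i\ip\xi u}$, with $a_\xi\in\mathbb{C}^{m+1}$ and $a_{-\xi}=\bar a_\xi$. Let a dot denote the complex bilinear product. We claim that
\begin{equation}\label{eq-orth}
a_\xi\cdot a_{\xi'}=0\quad\text{whenever }\xi+\xi'\ne0 .
\end{equation}

Fix $\eta\in L\setminus\{0\}$, and consider the pairs $\xi,\xi'\in S(L)$ with $\xi+\xi'=\eta$. Their differences $\delta=\xi-\xi'$ are orthogonal to $\eta$ and have the common squared length $\rho=4-|\eta|^2\le3$. Since $x\cdot x$ and $dx\cdot dx$ are constant, their Fourier coefficients at $\eta$ vanish. Using $4\ip\xi v\ip{\xi'}v=\ip\eta v^2-\ip\delta v^2$, we obtain
\begin{equation}\label{eq-four}
\sum_{\xi+\xi'=\eta}a_\xi\cdot a_{\xi'}=0,\qquad
\sum_{\xi+\xi'=\eta}(a_\xi\cdot a_{\xi'})\,\delta\delta^t=0 .
\end{equation}
If $\rho=0$, the first sum has a single term, which therefore vanishes. If $\rho>0$, it is enough to show that the matrices $P_j=\delta_j\delta_j^t/\rho$, one for each unordered pair $\{\xi_j,\xi_j'\}$, are linearly independent over $\R$.

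For $j\ne l$, the vectors $\delta_j-\delta_l=2(\xi_j-\xi_l)$ and $\delta_j+\delta_l=2(\xi_j-\xi_l')$ are nonzero elements of $2L$, so they have length at least $2$. This gives $|\ip{\delta_j}{\delta_l}|\le\rho-2\le\rho/3$, that is,
\[
\tr(P_jP_l)\le\tfrac19 .
\]
Suppose that the $P_j$ satisfy a nontrivial relation. They all have trace $1$. Separating positive and negative coefficients, we find a matrix $P$ that is a convex combination of each of two disjoint subfamilies. Hence $\tr P^2\le\frac19$. But $P$ is symmetric, $\tr P=1$ and $P\eta=0$, so $\tr P^2\ge\frac1{n-1}\ge\frac18$. This contradiction proves \eqref{eq-orth}.

Write $S(L)=\{\pm\xi_1,\dots,\pm\xi_N\}$. By \eqref{eq-orth}, the $2N$ vectors $\operatorname{Re}a_{\xi_r}$, $\operatorname{Im}a_{\xi_r}$ are mutually orthogonal, and $|\operatorname{Re}a_{\xi_r}|=|\operatorname{Im}a_{\xi_r}|$. In suitable orthonormal coordinates, $x$ thus has the form \eqref{eq-x} with $w(\xi)=2n|a_\xi|^2$.

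Finally, an isometry $T_L\to T_{L'}$ lifts to $u\mapsto Au+b$, with $A$ orthogonal and $AL=L'$. Translations of the torus and isometries of the sphere do not change $|a_\xi|$. So a congruence gives $w'(A\xi)=w(\xi)$. The converse is clear.
\end{proof}

\section{A variational characterization}\label{sec-var}

For a configuration $X$, put $M(w)=\sum w_r\xi_r\xi_r^t$. Wherever $M(w)$ is positive definite,
\begin{equation}\label{eq-der}
\frac{\partial}{\partial w_r}\log\det M(w)=\big|M(w)^{-1/2}\xi_r\big|^2 .
\end{equation}

\begin{lemma}\label{lem-var}
Let $X$ be a configuration.
\begin{enumerate}
\item[(1)] After replacing $X$ by an equivalent configuration, there are weights $w_r\ge0$ satisfying \eqref{eq-bal} such that $|\xi_r|\le1$ for all $r$, with equality whenever $w_r>0$.
\item[(2)] Let $A\in GL(n,\R)$. If $X$ and $AX$ are both balanced, then $A$ is orthogonal. If in addition the matrices $\xi_r\xi_r^t$ are linearly independent, then $A$ preserves the weights.
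\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w$ maximize $\det M$ on the simplex $\{w_r\ge0,\ \sum w_r=n\}$. The maximum is positive because $X$ spans $\R^n$. Replacing $X$ by $M(w)^{-1/2}X$ multiplies the function $\det M$ by a constant and makes $M(w)=I_n$. Moving weight from one vector to another cannot increase $\det M$. By \eqref{eq-der}, every vector of positive weight therefore has the largest length among the $\xi_r$. This length is $1$, since $\sum w_r|\xi_r|^2=n=\sum w_r$.

(2) By \eqref{eq-bal}, $\tr(A^tA)=\sum w_r|A\xi_r|^2=n$, and the same holds for $A^{-1}$. The singular values $s_i$ of $A$ thus satisfy $\sum(s_i^2+s_i^{-2})=2n$, so they all equal $1$. The last assertion follows from \eqref{eq-bal}.
\end{proof}

The independence condition in (2) holds for every $X(G)$. Indeed, a relation would give $\sum c_{ij}(f_i-f_j)^2=0$ for all real $f_0,\dots,f_n$, and the coefficient of $f_if_j$ is $-2c_{ij}$. The condition passes to tensor products, so it also holds for $X_\otimes$.

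\section{The examples}\label{sec-ex}

\subsection{Tori associated with graphs}

Let $K_{1,1,3}$ denote $K_{2,3}$ with an extra edge joining its two vertices of degree $3$. The next proposition is the main step of the construction.

\begin{proposition}\label{prop-degree}
Let $n\le4$. Suppose that $X(G)\subset\R^n$ is balanced by positive weights, and let $L$ be the lattice it generates. Then $L$ has minimum $1$. Moreover $S(L)=X(G)$, except that for $G=K_{2,3}$ one may have $S(L)=X(K_{1,1,3})$.
\end{proposition}

\begin{proof}
Put $w_{ij}=0$ if $ij$ is not an edge. The weighted degrees $d_i=\sum_jw_{ij}$ are positive and have sum $2n$. Suppose that a shortest nonzero vector $z$ of $L$ is not in $X(G)$. For $\xi\in X(G)$ we have $|z\pm\xi|\ge|z|$, and hence $|\ip\xi z|\le\frac12$.

There is a unique expression $z=\sum z_ip_i$ with $\sum z_i=0$, and the $z_i$ are integers. Apply \eqref{eq-bal} to $z$ and compare the coefficients of $p_i$. This gives
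\begin{equation}\label{eq-deg}
z_i=\sum_jw_{ij}\ip{p_i-p_j}{z},\qquad\text{so that}\qquad|z_i|\le\tfrac12d_i .
\end{equation}
Thus $\sum|z_i|\le n$. One of the $n+1$ integers $z_i$ must vanish, and for it the inequality in \eqref{eq-deg} is strict. So the positive even number $\sum|z_i|$ is less than $4$. Therefore $z=p_a-p_b$ for two vertices $a,b$, which are not adjacent.

Now \eqref{eq-deg} gives $d_a,d_b\ge2$. No edge is counted in both $d_a$ and $d_b$, so
\[
4\le d_a+d_b\le n\le4 .
\]
Equality holds throughout. Hence $n=4$, every edge meets $a$ or $b$, and
\[
\ip{p_a-p_j}z=\tfrac12\ \text{ if }w_{aj}>0,\qquad \ip{p_j-p_b}z=\tfrac12\ \text{ if }w_{bj}>0 .
\]
For each of the other three vertices $j$, the equation in \eqref{eq-deg} reads $0=\frac12(w_{bj}-w_{aj})$. Since $d_j>0$, the vertex $j$ is adjacent to both $a$ and $b$. So $G=K_{2,3}$, and adding the two inner products above gives $|z|^2=1$.

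Thus every shortest vector has length $1$ and is of the stated form.
\end{proof}

\begin{corollary}\label{cor-exist}
Let $G$ be a connected graph on $n+1\le5$ vertices. Then $X(G)$ is equivalent to a configuration balanced by positive weights if and only if $G\ne K_{1,1,3}$. In that case, the lattice generated by the balanced configuration has minimum $1$, and \eqref{eq-x} is $\lambda_1$-minimal.
\end{corollary}

\begin{proof}
Put $X(G)$ in the position given by Lemma~\ref{lem-var}(1). The edges of positive weight span $\R^n$, so they form a connected subgraph $G'$ on all the vertices. Both $X(G')$ and $X(G)$ generate the lattice $L$ of all differences of the $p_i$. By Proposition~\ref{prop-degree} applied to $G'$, this lattice has minimum $1$. The edges of $G$ have length at most $1$, so $X(G)\subset S(L)$. By the same proposition, $G'=G$ unless $G=K_{1,1,3}$.

On the other hand, $X(K_{1,1,3})$ is realized by the unit vectors $\pm e_1$ and $\frac12(\pm e_1\pm\sqrt3\,e_j)$ for $j=2,3,4$. These are balanced by the weight $0$ on $\pm e_1$ and the weight $\frac23$ on the others. By Lemma~\ref{lem-var}(2), no equivalent configuration is balanced by positive weights.
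\end{proof}

The realization just given shows that the lattice of $K_{2,3}$ does have a seventh pair of unit vectors. So the corresponding immersion does not span the first eigenspace.

\subsection{Two further lattices}

\begin{example}\label{ex-tensor}
The regular hexagon $X(K_3)=\{(e_i-e_j)/\sqrt2\}$, in the plane $(1,1,1)^\perp\subset\R^3$, is balanced by the weights $\frac23$. Taking the tensor square of \eqref{eq-bal}, we see that $X_\otimes$ is balanced by the weights $\frac49$.

Every vector of the lattice $L$ generated by $X_\otimes$ is half of an integer $3\times3$ matrix with zero row and column sums. Such a matrix, if nonzero, has at least four nonzero entries. If it has exactly four, they form a rectangle. Hence $L$ has minimum $1$ and $S(L)=X_\otimes$.
\end{example}

\begin{lemma}\label{lem-family}
Up to congruence, the $\lambda_1$-minimal immersions of $T_{L_0}$ are those of Example~\ref{ex-family}, and no two of these are congruent.
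\end{lemma}

\begin{proof}
We use Proposition~\ref{prop-homo}. Vectors from different sets $E_j$ have inner product $\pm\frac12$. Evaluating the quadratic form \eqref{eq-bal} at $\xi\in E_j$ gives
\[
w(\xi)+\tfrac14\sum_{\xi_r\notin E_j}w_r=1 .
\]
So $w$ is a constant $b_j$ on $E_j$, and $b_1+b_2+b_3=1$. Conversely, such weights satisfy \eqref{eq-bal}, because each $E_j$ comes from an orthonormal basis.

The unordered triple $b_1,b_2,b_3$ is an invariant of congruence. The reflections along $e_1$ and $h$ preserve $L_0$, since $2\ip{e_1}{v}$ and $2\ip hv$ are integers for $v\in L_0$. The first exchanges $E_2$ and $E_3$, and the second exchanges $E_1$ and $E_3$. Hence the $b_j$ can be put in any order.
\end{proof}

\subsection{Weights and volumes}\label{sub-data}

This subsection derives the columns of weights and of $\tau$ in the tables. The rest of the proof of Theorem~\ref{thm-main} does not depend on it.

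Write a balanced configuration in the coordinates of a basis of $L$. Then \eqref{eq-bal} says that $M(w)$ is the inverse of the Gram matrix of this basis. So the weights determine the torus explicitly, and $\tau=\det M(w)$. For $X(G)$ and the basis $p_i-p_0$, the matrix $M(w)$ is the weighted Laplacian of $G$ with the row and column of $p_0$ deleted. By Lemma~\ref{lem-var}(2), the weights are invariant under the automorphisms of $G$. By \eqref{eq-der}, they satisfy $\partial\log\det M/\partial w_r=1$.

\emph{Edge-transitive graphs.} For $K_m$, $C_m$ and $K_{2,3}$, all weights equal $n/N$. By the matrix-tree theorem, $\tau$ is $(n/N)^n$ times the number of spanning trees. That number is $m^{m-2}$, $m$ and $12$, respectively.

\emph{Glued graphs.} Let $G$ be obtained by gluing $G_1$ and $G_2$ along a complete graph $G_0$. Place the balanced simplices of $G_1$ and $G_2$ so that they share the regular simplex of $G_0$. Let $V_j$ be the span of $X(G_j)$, and arrange that $V_1\cap V_0^\perp$ is perpendicular to $V_2\cap V_0^\perp$. The orthogonal projections $\Pi_j$ onto $V_j$ satisfy $I_n=\Pi_1+\Pi_2-\Pi_0$. Therefore
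\[
w_G=w_{G_1}+w_{G_2}-w_{G_0},\qquad \tau_G=\tau_{G_1}\tau_{G_2}/\tau_{G_0},
\]
where $\tau_{K_1}=1$. This gives all the remaining graphs except $W_4$ and $K_4^s$; the fan is obtained by gluing three triangles. The rows written with a dot are the product immersions.

\emph{The graph $W_4$.} Let $r$ be the weight on the rim, so that the spokes have weight $1-r$. Deleting the hub gives $\tau=(1-r)(1+r)^2(1+3r)$. The only critical point in $(0,1)$ is $r=1/\sqrt3$.

\emph{The graph $K_4^s$.} Let $p$ be the weight on the two halves of the subdivided edge, $r$ the weight on the opposite edge, and $q$ the weight on the other four edges. Deleting the vertex of degree $2$ gives $\tau=4pq(q+r)(p+2q)$. The derivatives in $r$ and $p$, and the total weight, yield
\[
q+r=1,\qquad \frac1p+\frac1{p+2q}=2,\qquad 2p+4q+r=4 .
\]
Hence $q=1-\frac23p$ and $p^2-5p+3=0$. Since $q>0$, we get $p=\frac12(5-\sqrt{13})$.

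\emph{The two further lattices.} The hexagonal Gram matrix has determinant $\frac34$, so $\tau=(4/3)^4$ for $X_\otimes$. The lattice $L_0$ contains $\Z^4$ with index $2$, so it has $\tau=4$.

\begin{remark}
The volumes printed in Examples 4.14 and 4.15 of the arXiv version of \cite{LWX} should be interchanged. This does not affect the classification.
\end{remark}

\section{Shortest vectors in rank at most $4$}\label{sec-short}

Call a configuration $X$ in a lattice $L$ \emph{unimodular} if any $n$ linearly independent vectors of $X$ form a basis of $L$.

\begin{lemma}\label{lem-index}
Let $L$ have rank $n\le4$ and minimum $1$. If $L$ is not isometric to $L_0$, then every configuration contained in $S(L)$ is unimodular.
\end{lemma}

\begin{proof}
Suppose that independent vectors $\xi_1,\dots,\xi_n\in S(L)$ generate a proper sublattice $L'$. Each nontrivial coset of $L'$ in $L$ contains a vector $\sum t_i\xi_i$ with $0\le t_i<1$. Let $\varepsilon_i\in\{0,1\}$ be independent random variables with means $t_i$. Then $\sum(t_i-\varepsilon_i)\xi_i$ is always a nonzero vector of $L$, so
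\[
1\le\mathbb{E}\Big|\sum(t_i-\varepsilon_i)\xi_i\Big|^2=\sum t_i(1-t_i)\le\frac n4 .
\]
Hence $n=4$, all $t_i=\frac12$, and all the vectors $\frac12(\pm\xi_1\pm\xi_2\pm\xi_3\pm\xi_4)$ have length $1$. The last condition forces the $\xi_i$ to be orthonormal. So $L$ is isometric to $L_0$.
\end{proof}

\begin{proposition}\label{prop-list}
A unimodular configuration $X$ of rank $3$ or $4$ is equivalent to one of those in Tables~\ref{tab3} and~\ref{tab4}, or to $X(K_{1,1,3})$.
\end{proposition}

\begin{proof}
Every independent subset of $X$ extends to a basis of $L$ contained in $X$. This has the following consequences.
\begin{itemize}
\item[(a)] A nonempty sum of independent vectors of $X$ does not lie in $2L$.
\item[(b)] By Cramer's rule, vectors of $X$ have coordinates in $\{0,\pm1\}$ in every basis contained in $X$. In particular, after changes of sign, a circuit takes the form $\eta_1+\dots+\eta_k=0$ with $3\le k\le5$.
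\item[(c)] Let $v\ne0$ lie in the span of such a circuit, and have coordinates in $\{0,\pm1\}$ with respect to any $k-1$ of the $\eta_i$. Then $v=\pm\eta_i$ or $v=\pm(\eta_i+\eta_j)$.
\end{itemize}
To see (c), write $v=\sum c_i\eta_i$ with $\min c_i=0$. Then all $c_i\in\{0,1\}$. So $v$ and $-v$ are the sums over two complementary subsets, one of which has at most two elements.

Now let $\eta_1+\dots+\eta_k=0$ be a circuit of largest size, if there is any.

\medskip
\emph{Case $k=5$.} Here $n=4$. By (c), $X$ is determined by the graph $H$ on $\{1,\dots,5\}$ in which $ij$ is an edge when $\eta_i+\eta_j\in X$. In each of the identities
\begin{align*}
(\eta_1+\eta_2)+(\eta_2+\eta_3)+(\eta_3+\eta_1)&=2(\eta_1+\eta_2+\eta_3),\\
(\eta_1+\eta_2)+(\eta_1+\eta_3)+(\eta_1+\eta_4)+\eta_5&=2\eta_1,
\end{align*}
the summands on the left are independent. So by (a), $H$ has no triangle, and all its degrees are at most $2$. Hence $H$ is either a subgraph of a $5$-cycle, or a $4$-cycle with an isolated vertex.

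In the first case, number the $\eta_i$ along the $5$-cycle and write $\eta_i=p_i-p_{i-1}$, with indices modulo $5$. Then $X=X(G)$, where $G$ is the pentagon $p_0\cdots p_4$ with some of its diagonals. Two diagonals either share a vertex or cross. Up to symmetry, the choices are therefore:
\begin{itemize}
\item no diagonal or one diagonal, giving $C_5$ and $C_4\cup_2K_3$;
\item two diagonals, giving the fan and $K_4^s$;
\item all but two diagonals, giving $K_4\cup_2K_3$ and $W_4$;
\item all but one or all diagonals, giving $K_4\cup_3K_4$ and $K_5$.
\end{itemize}

In the second case, let the $4$-cycle be $1234$, and write $X(K_3)=\{\pm\alpha,\pm\beta,\pm(\alpha+\beta)\}$. The linear map sending $\eta_1,\eta_2,\eta_3,\eta_4$ to $\alpha\otimes\alpha,\ \alpha\otimes\beta,\ \beta\otimes\beta,\ \beta\otimes\alpha$ takes $X$ onto $X_\otimes$.

\medskip
\emph{Case $k=4$.} Let $W$ be the span of the circuit, and put $\sigma_j=\eta_j+\eta_4$ for $j=1,2,3$. By (c), every vector of $X\cap W$ is some $\pm\eta_i$ or $\pm\sigma_j$. The $\sigma_j$ are independent and have sum $2\eta_4$, so by (a) they do not all lie in $X$. After renumbering, $X\cap W$ is therefore the configuration of a quadrilateral with zero, one or two diagonals. These graphs are $C_4$, $K_3\cup_2K_3$ and $K_4$. This settles $n=3$. If $n=4$ and $X\setminus W$ is a single pair, we obtain the same graphs with a pendant edge.

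Suppose instead that $X\setminus W$ contains two different pairs $\pm\zeta$ and $\pm\zeta'$. By (b) we may choose signs so that $v=\zeta'-\zeta\in W$, and then (c) applies to $v$. Note that $v$ is not a sum of three independent vectors of $X\cap W$, since these would form a circuit of size $5$ with $\zeta$ and $\zeta'$. This rules out $v=\pm\eta_i$. So $v=\pm\sigma_1$, say. As
\[
\sigma_1=\sigma_2+\eta_1-\eta_2=\sigma_3+\eta_1-\eta_3,
\]
it also rules out $\sigma_2\in X$ and $\sigma_3\in X$.

A third pair $\pm(\zeta+v')$ with $v'\in W$ would make each of $v$, $v'$, $v-v'$ equal to some $\pm\sigma_j$. This is impossible, because the $\sigma_j$ are independent. So $X$ consists of $\pm\eta_i$, $\pm\zeta$, $\pm\zeta'$ and possibly $\pm\sigma_1$. The three decompositions
\[
\sigma_1=\eta_1+\eta_4=-\eta_2-\eta_3=\pm(\zeta'-\zeta)
\]
are three paths of length two between the same two vertices. Thus $X$ is equivalent to $X(K_{2,3})$ or $X(K_{1,1,3})$.

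\medskip
\emph{Case $k=3$, or no circuit.} Take a basis $\xi_1,\dots,\xi_n$ in $X$. Every other pair in $X$ has the form $\pm(\xi_i\pm\xi_j)$. Two such pairs cannot involve the same two indices, by (a). They cannot share exactly one index, since this would give a circuit of size $4$. So $X$ is the configuration of triangles and single edges glued at vertices. This gives the first two rows of Table~\ref{tab3} and the first three rows of Table~\ref{tab4}.
\end{proof}

\section{The classification}\label{sec-class}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Corollary~\ref{cor-exist} and Example~\ref{ex-tensor}, each row of the tables gives a $\lambda_1$-minimal immersion $x_{L,w}$, where the support of $w$ is the configuration of that row. Its lattice has at most ten pairs of unit vectors, so it is not isometric to $L_0$. Different rows of a table have different triples $(N,k,t)$, so their configurations are not equivalent. By Proposition~\ref{prop-homo} and Lemma~\ref{lem-family}, all the listed immersions are pairwise non-congruent. Their weights and volumes were found in Section~\ref{sub-data}.

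Conversely, consider a $\lambda_1$-minimal conformally flat torus of dimension $3$ or $4$. It is flat by Theorem~\ref{thm-EI}, and congruent to some $x_{L,w}$ by Proposition~\ref{prop-homo}. If $L$ is isometric to $L_0$, Lemma~\ref{lem-family} applies.

Otherwise the support $X$ of $w$ is unimodular by Lemma~\ref{lem-index}; in particular, it generates $L$. It is balanced by positive weights, so by Corollary~\ref{cor-exist} it is not equivalent to $X(K_{1,1,3})$. By Proposition~\ref{prop-list}, some linear map takes $X$ onto the balanced configuration of a row. By Lemma~\ref{lem-var}(2), this map is orthogonal and preserves the weights. It also matches the lattices that the two configurations generate. Hence $x_{L,w}$ is congruent to the immersion of that row.
\end{proof}

\section{Berger's problem for flat $3$-tori and $4$-tori}\label{sec-Berger}

The following bounds are Theorem~1 of \cite{LWX}. They are equivalent to the classical values of Hermite's constant in ranks $3$ and $4$. We deduce them from the tables by Voronoi's perturbation argument (see \cite[Chapter 3]{Martinet}).

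\begin{corollary}
Flat $3$-tori satisfy $\lambda_1V^{2/3}\le4\sqrt[3]{2}\,\pi^2$, and flat $4$-tori satisfy $\lambda_1V^{1/2}\le4\sqrt2\,\pi^2$. Up to dilation, equality holds only for the torus of $K_4$ and for $T_{L_0}$, respectively.
\end{corollary}

\begin{proof}
By Mahler's compactness theorem, $\tau$ attains a maximum among the lattices of minimum $1$. Let $L$ be a maximizer, and suppose that $S(L)$ cannot be balanced. By Farkas' lemma, there is a symmetric matrix $B$ with $\tr B<0$ and $\xi^tB\xi\ge0$ for all $\xi\in S(L)$. For small $\varepsilon>0$, the lattice $(I_n+\varepsilon B)^{1/2}L$ has minimum at least $1$ and smaller covolume than $L$. Rescaling it to minimum $1$ contradicts the choice of $L$.

So $T_L$ occurs in Theorem~\ref{thm-main}. For $n=3$ the largest value there is $\tau=2$, attained only by $K_4$. For $n=4$ it is $\tau=4$, attained only by $L_0$.
\end{proof}

\begin{thebibliography}{99}
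\bibitem{Batut} C. Batut, {\em Classification of quintic eutactic forms}, Math. Comp. 70 (2001), 395--417.
\bibitem{BM} A.-M. Berg\'e, J. Martinet, {\em Sur la classification des r\'eseaux eutactiques}, J. London Math. Soc. (2) 53 (1996), 417--432.
\bibitem{DG} V. Danilov, V. Grishukhin, {\em Maximal unimodular systems of vectors}, European J. Combin. 20 (1999), 507--526.
\bibitem{EI86} A. El Soufi, S. Ilias, {\em Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme}, Math. Ann. 275 (1986), 257--267.
\bibitem{EI00} A. El Soufi, S. Ilias, {\em Riemannian manifolds admitting isometric immersions by their first eigenfunctions}, Pacific J. Math. 195 (2000), 91--99.
\bibitem{JR} D. Jakobson, I. Rivin, {\em Extremal metrics on graphs I}, arXiv:math/0001169.
\bibitem{John} F. John, {\em Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.
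\bibitem{KW} J. Kiefer, J. Wolfowitz, {\em The equivalence of two extremum problems}, Canad. J. Math. 12 (1960), 363--366.
\bibitem{KZ} A. Korkine, G. Zolotareff, {\em Sur les formes quadratiques positives}, Math. Ann. 11 (1877), 242--292.
\bibitem{LWX} Y. L\"u, P. Wang, Z. Xie, {\em Classification of minimal immersions of conformally flat 3-tori and 4-tori into spheres by the first eigenfunctions}, Math. Ann. 390 (2024), 2235--2280; arXiv:2212.02368. Statement numbers refer to the arXiv version.
\bibitem{LWX2} Y. L\"u, P. Wang, Z. Xie, {\em Minimal isometric immersions of flat $n$-tori into spheres}, arXiv:2504.13064.
\bibitem{Martinet} J. Martinet, {\em Perfect Lattices in Euclidean Spaces}, Springer, 2003.
\bibitem{MR} S. Montiel, A. Ros, {\em Minimal immersions of surfaces by the first eigenfunctions and conformal area}, Invent. Math. 83 (1986), 153--166.
\bibitem{Stogrin} M.I. \v{S}togrin, {\em Locally quasi-densest lattice packings of spheres}, Soviet Math. Dokl. 15 (1974), 1288--1292.
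\bibitem{Taka} T. Takahashi, {\em Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan 18 (1966), 380--385.
\bibitem{Welch} L.R. Welch, {\em Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory 20 (1974), 397--399.
\end{thebibliography}

\end{document}
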